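\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Y{\mathcal{Y}}
\def\I{\mathcal{I}}
\def\g{\mathfrak{g}}
\def\b{\mathfrak{b}}
\def\l{\mathfrak{l}}
\def\Ad{\operatorname{Ad}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[SUBMAXIMAL ISOTROPIC GRASSMANNIANS]{QUANTUM COHOMOLOGY RINGS OF SUBMAXIMAL ISOTROPIC GRASSMANNIANS AND ROOTS OF TRINOMIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ we find all local factors of the small quantum cohomology rings of $IG(n-1,2n)$ and $OG(n-1,2n+1)$. The nonreduced factors come from vanishing sums of roots of unity. It follows that Cheong's isomorphism with the reduced coordinate ring of a Peterson stratum extends from the maximal isotropic Grassmannians to these ones exactly when the Fano index is $2^s$ or $3\cdot 2^s$. In those cases we obtain a Vafa-Intriligator type formula.
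\end{abstract}
\maketitle

\section{INTRODUCTION}

Let $qH^*(X)$ be the small quantum cohomology ring, with complex coefficients, of a flag variety $X=G/P$. Peterson announced in 1997 that it is the ring of functions on a stratum $\Y_P$ of the Peterson scheme, and Chow \cite{Chow} has proved this in general. The stratum may be nonreduced. When it is reduced, that is, when $qH^*(X)$ is generically semisimple, a class is determined by its values at points, and the Gromov-Witten invariants are finite sums over points. Peterson's theorem does not say when this happens.

Rietsch \cite{Ri} treated the Grassmannians of type $A$. Cheong \cite{Ch} treated the Lagrangian and maximal orthogonal Grassmannians. He identified $qH^*(X)$ with the \emph{reduced} coordinate ring of a Toeplitz model of the stratum, listed its points in terms of roots of unity, and deduced Vafa-Intriligator type formulas. Chaput, Manivel and Perrin \cite{CMP} proved semisimplicity for all minuscule and cominuscule spaces, and found that it fails for $IG(2,6)$. Chaput and Perrin \cite{CP} proved it for adjoint varieties that are not coadjoint, and disproved it in many other cases. A further obstruction, in terms of the index and the Betti numbers, is given in \cite{BG}. The coadjoint varieties are analyzed in \cite{PS}, and some exceptional Grassmannians are settled by computer in \cite{HM}. The \emph{big} quantum cohomology of $G/P$ is always generically semisimple \cite{LL}, but this does not decide the question for the small ring.

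\smallskip
We settle the case next to Cheong's, where the isotropic subspaces have dimension one less than the maximum. Let $n\geq2$, let $X$ be one of the following varieties, and let $r$ be its Fano index:
$$IG(n-1,2n)=Sp_{2n}/P_{n-1},\quad r=n+2;\qquad OG(n-1,2n+1)=SO_{2n+1}/P_{n-1},\quad r=n+1.$$
In both cases $H^*(X)$ has dimension $2^{n-1}n$.

Let $\I_r$ be the collection of sets $I=\{\omega_1,\dots,\omega_r\}\subset\C$ whose squares are the $r$ roots of $x^r=(-1)^{r+1}$. These are the exclusive tuples of \cite{Ch}. Let $e(I)$ be the least positive integer $e$ with $\sum_i\omega_i^e\neq0$. It is an odd divisor of $r$ (Lemma \ref{lem:e}). Put
$$\mathcal{E}_r=\Big\{I\in\I_r \;\Big|\; \prod_i(-\omega_i)=1,\ e(I)\geq5\Big\}.$$

\begin{theorem}\label{thm:1}
For every $n\geq 2$ there is an isomorphism of algebras
$$qH^*(X)/(q-1)\;\cong\;\C^m\times\prod_{I\in\mathcal{E}_r}\C[t]/\big(t^{(e(I)-1)/2}\big),\qquad m=2^{n-1}n-\sum_{I\in\mathcal{E}_r}\frac{e(I)-1}{2}.$$
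\end{theorem}

\begin{theorem}\label{thm:2}
The ring $qH^*(X)$ is isomorphic to the reduced coordinate ring of $\Y_P$ if and only if $r=2^s$ or $r=3\cdot2^s$ for some $s\geq 0$.
\end{theorem}

Thus $IG(n-1,2n)$ has semisimple quantum cohomology exactly for $n=2,4,6,10,14,22,30,\dots$, and $OG(n-1,2n+1)$ exactly for $n=2,3,5,7,11,15,23,\dots$. As far as we know, these are the first families of semisimple isotropic Grassmannians, other than the maximal ones, in which the dimension of the subspaces is unbounded. Our third result, Theorem \ref{thm:VI}, is a Vafa-Intriligator type formula for these families.

The failure of semisimplicity for the other indices is caused by points with extra cyclic symmetry, and is close in spirit to the degree obstructions of \cite{CP,BG}. The main new point is that the nonreduced points listed in Theorem \ref{thm:1} are the only ones. The points of the spectrum are built from the roots of trinomials $x^r-bx^{r-1}\pm1$. When $b=0$ these are roots of unity. When $b\neq0$ we have no formula for them, and we use an arithmetic argument. At a nonreduced point a certain nonzero power sum would be divisible by $r-1$, while all its Galois conjugates are too small for this. The last step is the classical use of the norm of an algebraic integer, going back to Kronecker.

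We do not classify all isotropic Grassmannians. For subspaces of dimension at most $n-2$, including those in $\C^{2n}$ with a symmetric form, the trinomial is replaced by a polynomial with several nonzero critical points, and our divisibility argument no longer suffices.

\smallskip
Section \ref{sec:2} fixes notation. Section \ref{sec:3} derives a presentation of $qH^*(X)$ from Peterson's theorem, and Section \ref{sec:4} describes its spectrum locally by one equation in one variable. Section \ref{sec:5} computes the local rings and proves Theorems \ref{thm:1} and \ref{thm:2}. Section \ref{sec:6} treats Gromov-Witten invariants.

\section{PRELIMINARIES}\label{sec:2}

\subsection{Notations}
Put $k=n-1$. Let $\g$ be the Langlands dual Lie algebra, $N$ the dimension of its standard representation, and $\delta=N-2k$:
$$\begin{array}{c|cccc}
X&\g&N&\delta&r=N-k\\ \hline
IG(n-1,2n)&\mathfrak{so}_{2n+1}&2n+1&3&n+2\\
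OG(n-1,2n+1)&\mathfrak{sp}_{2n}&2n&2&n+1
\end{array}$$
Note that $r\geq3$ and $N+\delta=2r$. Put $\varepsilon=(-1)^N$. For a polynomial $g(z)$ write $\bar g(z)=g(-z)$.

Let $B^{\pm}$ be opposite Borel subgroups of the dual group $G^\vee$, with Lie algebras $\b^\pm$, and let $U$ be the unipotent radical of $B^+$. Let $\alpha_i$ be the simple roots of $\g$, and $f=\sum f_i$ a sum of nonzero root vectors for the $-\alpha_i$. Omitting the node $k$ gives a Levi subgroup $L\subset G^\vee$ and a decomposition $U=U_P\rtimes U_L$. The Lie algebra $\l$ of $L$ is $\mathfrak{gl}_k\oplus\mathfrak{so}_3$ or $\mathfrak{gl}_k\oplus\mathfrak{sp}_2$. Put $\b_L=\b^+\cap\l$, and let $w_P$ be the longest element of the Weyl group of $L$.

\subsection{Kostant's section}\label{sub:kostant}
Let $\chi:\g\to\g/\!/G^\vee$ be the adjoint quotient. Kostant \cite{Ko} constructed an affine subspace $S\subset f+\b^+$ through $f$ such that $\chi|_S$ and the action map $U\times S\to f+\b^+$ are isomorphisms. In particular $u\mapsto\Ad(u^{-1})f$ identifies $U$ with the scheme $(f+\b^+)\cap\chi^{-1}(0)$. The same result holds for the reductive algebra $\l$.

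\subsection{Exclusive sets of roots of unity}

\begin{lemma}\label{lem:e}
For $I\in\I_r$, the number $e(I)$ is an odd divisor of $r$. For every odd divisor $d$ of $r$ there is $I\in\I_r$ with $\prod(-\omega_i)=1$ and $e(I)\geq d$.
\end{lemma}

\begin{proof}
The first $r$ power sums of $I$ cannot all vanish, and those of even degree less than $2r$ do vanish. So $e=e(I)$ is odd and at most $r$. The ratios $\omega_i/\omega_1$ are $2r$-th roots of unity. Hence their power sum of degree $e$ is Galois conjugate to that of degree $\gcd(e,2r)=\gcd(e,r)$. Minimality of $e$ gives $e\mid r$.

For the second statement choose $I'\in\I_{r/d}$. After changing the sign of one element if necessary, the monic polynomial $g$ with roots $I'$ has $g(0)=1$. Take for $I$ the set of roots of $g(z^d)$.
\end{proof}

\section{QUANTUM COHOMOLOGY RINGS AND PETERSON'S RESULT}\label{sec:3}

The stratum $\Y_P$ is the closed subscheme of the cell $B^+w_PB^-/B^-\cong U_P$ defined by
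$$\Ad\big((uw_P)^{-1}\big)f\in\b^-\oplus\bigoplus_i\g_{\alpha_i}\qquad(u\in U_P).$$

\begin{theorem}[Peterson; Chow {\cite[Theorem A]{Chow}}]\label{thm:Pet}
There is an isomorphism $qH^*(X)\cong\mathcal{O}(\Y_P)$. It takes $q$ to a nonzero constant multiple of the $\g_{\alpha_k}$-coordinate of $\Ad((uw_P)^{-1})f$.
\end{theorem}

This is the nonequivariant case of Chow's theorem, translated by the longest element of the Weyl group. We now make it explicit. The result may be compared with the presentations by special Schubert classes in \cite{BKT}. Let
$$a(z)=z^k+a_1z^{k-1}+\dots+a_k,\qquad c(z)=z^{\delta-2}(z^2-b).$$

\begin{proposition}\label{prop:pres}
The ring $qH^*(X)$ is the quotient of $\C[a_1,\dots,a_k,b,v]$ by the $n$ nontrivial coefficients of
\begin{equation}\label{eq:F}
F=c\,a\,\bar a+v\,(\bar a+\varepsilon a)-(-1)^kz^N.
\end{equation}
Here $v$ is a nonzero constant multiple of $q$.
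\end{proposition}

\begin{proof}
Let $\theta=w_P\alpha_k$. It is the highest weight of the $L$-module whose lowest weight is $\alpha_k$. Since $\Ad(u^{-1})f$ always lies in $f+\b^+$, the equations of $\Y_P$ say that
$$\Ad(u^{-1})f\in M:=f+\b_L+\g_\theta .$$
The group $U_L$ fixes $f_k$ and $\g_\theta$, so it preserves $M$. By \ref{sub:kostant} for $\g$, we get a $U_L$-equivariant isomorphism $\Y_P\times U_L\cong M\cap\chi^{-1}(0)$. By \ref{sub:kostant} for $\l$, we have $M\cong U_L\times(\l/\!/L)\times\g_\theta$. Hence $\Y_P$ is the subscheme $\chi=0$ of $(\l/\!/L)\times\g_\theta$, and $q$ is a linear coordinate on $\g_\theta$.

An element $\xi\in M$ is an upper Hessenberg matrix of size $N$, with nonzero constants on the subdiagonal. It has three diagonal blocks, of sizes $k,\delta,k$. Their characteristic polynomials are $a$, $c$ and $(-1)^k\bar a$, and $a_1,\dots,a_k,b$ are coordinates on $\l/\!/L$. Above these blocks there are only two entries, in positions $(1,k+\delta)$ and $(k+1,N)$. Both are nonzero constant multiples of $q$.

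In the determinant of a Hessenberg matrix, every contributing cycle is supported on an interval. A cycle that is not inside one block must therefore fill the first two blocks or the last two. This gives
$$(-1)^k\det(z-\xi)=c\,a\,\bar a+\kappa_1q\,\bar a+\kappa_2q\,a$$
with nonzero constants $\kappa_1,\kappa_2$. The left side and $ca\bar a$ are both multiplied by $\varepsilon$ under $z\mapsto-z$, so $\kappa_2=\varepsilon\kappa_1$. Put $v=\kappa_1q$. The coefficients of $\det(z-\xi)$ generate the invariants of $\g$, and the proposition follows.
\end{proof}

Let $Z$ be the finite scheme $\Y_P\cap\{v=1\}$. The polynomial \eqref{eq:F} is homogeneous if $z,a_i,b,v$ have degrees $1,i,2,r$. So every fiber of $\Y_P$ over a nonzero value of $q$ is isomorphic to $Z$, and the part $q\neq0$ becomes $Z\times\C^*$ after the \'etale base change $v=t^r$. Since $qH^*(X)$ is free over $\C[q]$, it is reduced if and only if $Z$ is reduced.

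\section{ELEMENTS OF THE SCHEME $Z$}\label{sec:4}

From now on $v=1$. Put
$$h=ca+1,\qquad T_b(x)=x^r-bx^{r-1}+(-1)^r .$$
The polynomial $h$ is monic of degree $r$. Since $\bar c=\varepsilon c$ and $(-1)^r=\varepsilon(-1)^k$, we have
\begin{equation}\label{eq:hF}
h\bar h-(-1)^rT_b(z^2)=\varepsilon\,c\,F .
\end{equation}
As $c$ is monic, $Z$ is therefore the scheme of pairs $(b,h)$, with $h$ monic of degree $r$, such that
\begin{equation}\label{eq:Z}
h\bar h=(-1)^rT_b(z^2)=1+(-1)^rz^{2r-2}(z^2-b),\qquad c\ \text{ divides }\ h-1 .
\end{equation}
Let $\zeta_1,\dots,\zeta_r$ be the roots of $h$. The first condition says that their squares are the roots of $T_b$.

\begin{lemma}\label{lem:int}
At every point of $Z$, the number $b$ and the coefficients of $h$ are algebraic integers, and $T_b$ has simple roots.
\end{lemma}

\begin{proof}
The coordinates are algebraic because $Z$ is finite and defined over $\Q$. Fix a nonarchimedean absolute value on $\overline{\Q}$, and let $\lambda$ be a root of $ca$ of largest absolute value. Suppose that $|\lambda|>1$. In $F=0$, replace $z$ by $\lambda z$, divide by $\lambda^N$, and pass to the residue field. The middle term disappears. We get $c_0a_0\bar a_0=\pm z^N$, where $c_0a_0$ has the root $1$, which is impossible. This proves integrality.

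A multiple root of $T_b$ must be $(r-1)b/r$, and then $(r-1)^{r-1}b^r=(-1)^rr^r$. This cannot hold for an algebraic integer $b$, since $r-1\geq2$ is prime to $r$.
\end{proof}

Fix a point $(b_0,h)$ of $Z$. By Lemma \ref{lem:int}, its roots extend uniquely to analytic functions $\zeta_i(b)$ near $b_0$ with $T_b(\zeta_i(b)^2)=0$. Write
$$h_b(z)=\prod_i\big(z-\zeta_i(b)\big)=E_b(z^2)+z\,O_b(z^2),\qquad \psi(b)=O_b(b).$$

\begin{proposition}\label{prop:local}
The local ring of $Z$ at $(b_0,h)$ is $\C[[b-b_0]]/(\psi)$.
\end{proposition}

\begin{proof}
Using the $\zeta_i$ as coordinates, we see that the map $h\mapsto h\bar h$ on monic polynomials has Jacobian determinant
\begin{equation}\label{eq:jac}
\pm2^r\prod_i\zeta_i\prod_{i<j}(\zeta_i+\zeta_j).
\end{equation}
This is nonzero by Lemma \ref{lem:int}. So near our point the first condition in \eqref{eq:Z} defines the smooth curve $b\mapsto(b,h_b)$.

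Put $D(x)=x-b$ if $\delta=2$, and $D(x)=x(x-b)$ if $\delta=3$. The second condition in \eqref{eq:Z} says that $x-b$ divides $O_b$ and that $D$ divides $E_b-1$. The first divisibility is the equation $\psi=0$. It implies the second one. Indeed,
$$(E_b-1)(E_b+1)=x\,O_b^2+(-1)^rx^{r-1}(x-b)$$
is then divisible by $D$. The factor $E_b+1$ is invertible modulo $D$, because at our point it equals $2$ at the roots of $D$.
\end{proof}

To compute $\psi$, let $\beta^2=b$ and $t_i=\beta/\zeta_i(b)$. We have $h_b(\beta)-h_b(-\beta)=2\beta\psi(b)$, and $h_b(\pm\beta)=1$ at $b=b_0$. Hence
\begin{equation}\label{eq:log}
\log\prod_i\frac{1-t_i}{1+t_i}=\log\frac{h_b(\beta)}{h_b(-\beta)}=2\beta\,\psi(b)\cdot\big(1+O(\beta-\beta_0)\big),
\end{equation}
where $\beta_0^2=b_0$ and the logarithm vanishes at $\beta_0$.

\begin{lemma}\label{lem:der}
Let $(b,h)$ be a point of $Z$ with $b\neq0$, and let $\gamma$ be either square root of $x_0=(r-1)b/r$. Then
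$$\psi'(b)=-\frac{r}{2b}\sum_i\frac{\zeta_i}{r\zeta_i^2-(r-1)b}=\frac{h'(\gamma)}{2b\,h(\gamma)} .$$
\end{lemma}

\begin{proof}
Differentiating $T_b(\zeta_i^2)=0$ gives $d\log\zeta_i/db=1/\big(2(r\zeta_i^2-(r-1)b)\big)$. Therefore
$$\frac{d\log t_i}{db}=\frac{r(\zeta_i^2-b)}{2b\,(r\zeta_i^2-(r-1)b)},\qquad
\frac{d}{db}\log\frac{1-t_i}{1+t_i}=-\frac{r\beta\zeta_i}{b\,(r\zeta_i^2-(r-1)b)} .$$
With \eqref{eq:log} this proves the first equality. For the second, note that $\sum_i(x_0-\zeta_i^2)^{-1}=T_b'(x_0)/T_b(x_0)=0$. Hence
$$\frac{h'(\gamma)}{h(\gamma)}=\sum_i\frac{\gamma+\zeta_i}{x_0-\zeta_i^2}=\sum_i\frac{\zeta_i}{x_0-\zeta_i^2}.\qedhere$$
\end{proof}

\section{EVALUATIONS OF POWER SUMS AT ROOTS OF TRINOMIALS}\label{sec:5}

We use throughout the expansion
\begin{equation}\label{eq:power}
\log\frac{h(z)}{h(0)}=-\sum_{j\geq1}\Big(\sum_i\zeta_i^{-j}\Big)\frac{z^j}{j}.
\end{equation}

\subsection{Points with $b=0$}

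\begin{proposition}\label{prop:zero}
The points of $Z$ with $b=0$ are given by $h=\prod(z-\omega_i)$, where $I=\{\omega_i\}\in\I_r$ satisfies $\prod(-\omega_i)=1$ and $e(I)\geq3$. The local ring at such a point is $\C[b]/(b^{(e(I)-1)/2})$. If $e(I)=3$, then
$$\psi'(0)=-\frac{2r-3}{6r}\sum_i\omega_i^{-3}.$$
\end{proposition}

\begin{proof}
For $b=0$, the first condition in \eqref{eq:Z} says that the roots of $h$ form a set $I\in\I_r$. Put $e=e(I)$ and $p_j=\sum\omega_i^{-j}$. Then $p_j$ is the complex conjugate of $\sum\omega_i^j$, so $p_e$ is the first nonzero $p_j$. By \eqref{eq:power}, $c=z^\delta$ divides $h-1$ exactly when $h(0)=1$ and $e\geq\delta$. Since $e$ is odd, the last condition means $e\geq3$.

The equation $T_b(\zeta_i^2)=0$ reads $(\zeta_i/\omega_i)^{2r}(1-t_i^2)=1$. Thus
$$\beta/\omega_i=t_i\,(1-t_i^2)^{-1/(2r)} .$$
By Lagrange inversion,
$$\log\frac{1-t_i}{1+t_i}=\sum_{j\geq1}\lambda_j\,(\beta/\omega_i)^j,\qquad
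\lambda_j=-\frac2j\,[t^{j-1}]\,(1-t^2)^{\frac{j}{2r}-1}.$$
For odd $j\leq r$ the exponent is negative, so $\lambda_j\neq0$. Summing over $i$ and using \eqref{eq:log}, we get
$$\psi(b)=\tfrac12\lambda_e\,p_e\,b^{(e-1)/2}+\text{higher terms},\qquad\lambda_ep_e\neq0 .$$
Now apply Proposition \ref{prop:local}. The last formula follows from $\lambda_3=-\frac23\big(1-\frac3{2r}\big)$.
\end{proof}

\subsection{Points with $b\neq0$}

\begin{lemma}\label{lem:bound}
Every point of $Z$ has $|b|<3$.
\end{lemma}

\begin{proof}
Suppose that $|b|\geq3$. By Rouch\'e's theorem, $T_b$ has $r-1$ roots in the open unit disc. The product of all its roots has modulus $1$, so the remaining root $x_1=\zeta_1^2$ has $|x_1|>1$. From $|x_1-b|=|x_1|^{1-r}$ we get first $|x_1|>2$, and then $|x_1-b|<1/4$.

Choose a square root $\beta$ of $b$ with $|\beta+\zeta_1|\geq|\beta|$. Then $|\beta-\zeta_1|\leq|x_1|^{1-r}/|\beta|$. Since $|\beta|\geq\sqrt3$, we also have $|x_1|>|\beta|^2-1/4>|\beta|+1$. Therefore
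$$|h(\beta)|\leq\frac{|x_1|^{1-r}}{|\beta|}\,(|\beta|+1)^{r-1}<1 .$$
But $c(\beta)=0$, so $h(\beta)=1$.
\end{proof}

\begin{proposition}\label{prop:main}
Every point of $Z$ with $b\neq0$ is reduced.
\end{proposition}

\begin{proof}
Suppose that $(b,h)$ is not reduced and $b\neq0$. By Proposition \ref{prop:local} and Lemma \ref{lem:der},
\begin{equation}\label{eq:div}
z^2-x_0\ \text{ divides }\ h'(z),\qquad x_0=(r-1)b/r .
\end{equation}

\emph{Step 1: the first nonzero power sum.} Write $h=h_0+h_ez^e+\cdots$ with $e\geq1$ and $h_e\neq0$. We have $h\bar h\equiv1$ modulo $z^{2r-2}$ and $e\leq r<2r-2$. Hence $h_0=\pm1$ and $e$ is odd. Both $h-1$ and $\bar h-1$ are divisible by $z^2-b$. So the odd part of $h$ is a nonzero multiple of $z^e(z^2-b)$, and $e\leq r-2$.

If $r\leq4$, the odd part of $h$ is a nonzero constant times $z(z^2-b)$. Then \eqref{eq:div} gives $x_0=b/3$, which is false. Thus $r\geq5$. By \eqref{eq:power},
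$$p:=\sum_i\zeta_i^{-e}=\pm e\,h_e\neq0 .$$

\emph{Step 2: divisibility.} By Lemma \ref{lem:int}, $p/e$ is an algebraic integer. We claim that $p/(r-1)$ is one too. Take a nonarchimedean absolute value with $|r-1|<1$. Then $|r|=1$, so $|x_0|\leq|r-1|$. The quotient of $h'$ by the monic polynomial $z^2-x_0$ has integral coefficients at this place. Comparing lowest terms gives $|eh_e|\leq|x_0|\leq|r-1|$, as claimed.

So $p/\ell$ is a nonzero algebraic integer, where $\ell=\operatorname{lcm}(e,r-1)$. Galois conjugation permutes the nonreduced points of $Z$ with $b\neq0$, and preserves $e$. Replacing our point by a conjugate, we may assume that the complex absolute value of $p$ satisfies $|p|\geq\ell$.

\emph{Step 3: size.} The numbers $y_i=\zeta_i^{-2}$ are the roots of $(-1)^ry^r-by+1$. Since $1\leq e\leq r-2$, we have $\sum y_i^e=0$. Also $\prod|y_i|=1$, so $\rho=\max|y_i|$ is at least $1$. Lemma \ref{lem:bound} gives $\rho^{r-1}\leq|b|+1/\rho<4$.

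Choose $\eta$ with $|\eta|=1$ and $\eta p=|p|$. By the Cauchy-Schwarz inequality and the identity $2(\Re w)^2=|w|^2+\Re(w^2)$,
\begin{equation}\label{eq:CS}
\ell^2\leq|p|^2\leq r\sum_i\big(\Re(\eta\zeta_i^{-e})\big)^2=\frac r2\sum_i|y_i|^e .
\end{equation}
In particular
\begin{equation}\label{eq:ineq}
2(\ell/r)^2<4^{e/(r-1)} .
\end{equation}

\emph{Step 4: the remaining cases.} If $e$ does not divide $r-1$, then $\ell\geq3(r-1)$, because $e$ is odd. The left side of \eqref{eq:ineq} then exceeds $4$, which is impossible. So $r-1=je$ with $j\geq2$, and \eqref{eq:ineq} becomes
$$2(1-1/r)^2<4^{1/j}.$$
If $e\geq3$ and $j\geq3$, then $r\geq10$, and this fails because $4^{1/3}<1.59<2(9/10)^2$. If $e=1$ and $r\geq6$, it fails because $4^{1/5}<1.32<2(5/6)^2$. Two cases are left.

Suppose that $e=1$ and $r=5$. Then $|y_i|\leq\sqrt2$ and $\prod|y_i|=1$. The sum $\sum|y_i|$ is a convex function of the numbers $\log|y_i|$, which range over a simplex. It is largest at a vertex, so $\sum|y_i|\leq4\sqrt2+1/4<6$. But \eqref{eq:CS} gives $\sum|y_i|\geq32/5$.

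Suppose that $j=2$ and $e\geq3$, so that $r=2e+1$. Write $h=A+z^eB$ with $A$ and $B$ even. Then $\deg A\leq2e$, and $B$ is monic of degree $e+1$ with $B(0)\neq0$. By \eqref{eq:Z},
$$A^2-z^{2e}B^2\equiv1\pmod{z^{4e}} .$$
Reducing modulo $z^{2e}$ shows that $A=h_0+\alpha z^{2e}$ for a constant $\alpha$. It follows that $B^2\equiv2\alpha h_0$ modulo $z^{2e}$, and hence $B\equiv B(0)$ modulo $z^{2e}$. This is impossible, since $0<\deg B<2e$.
\end{proof}

\subsection{Completion of the proofs of Theorems \ref{thm:1} and \ref{thm:2}}
By Propositions \ref{prop:zero} and \ref{prop:main}, the nonreduced points of $Z$ correspond to the sets $I\in\mathcal{E}_r$, and have the stated local rings. The length of $Z$ is $\dim H^*(X)=2^{n-1}n$. This proves Theorem \ref{thm:1}.

By Lemma \ref{lem:e}, $\mathcal{E}_r$ is empty if and only if $r$ has no odd divisor greater than $3$, that is, $r=2^s$ or $r=3\cdot2^s$. We saw in Section \ref{sec:3} that $qH^*(X)\cong\mathcal{O}(\Y_P)$ is reduced exactly when $Z$ is. This proves Theorem \ref{thm:2}. \qed

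\begin{example}
If $r\geq5$ is prime, the only nonreduced point is $h=z^r+1$, and it has length $(r-1)/2$. For $IG(2,6)$ we get $\C^{10}\times\C[t]/(t^2)$, in agreement with \cite{CMP}.
\end{example}

\section{GROMOV-WITTEN INVARIANTS}\label{sec:6}

Assume that $r=2^s$ or $3\cdot2^s$. We view classes as functions on $Z$ by Proposition \ref{prop:pres}, and write $q_0$ for the constant value of $q$ on $Z$. For a point $y=(b,h)$ of $Z$ put
$$\Delta(y)=\prod_i\zeta_i\prod_{i<j}(\zeta_i+\zeta_j)\cdot
\begin{cases}
\displaystyle-\frac r{2b}\sum_i\frac{\zeta_i}{r\zeta_i^2-(r-1)b}&\text{if }b\neq0,\\[3ex]
\displaystyle-\frac{2r-3}{6r}\sum_i\zeta_i^{-3}&\text{if }b=0 .
\end{cases}$$
The last factor is $\psi'(b)$, so $\Delta(y)\neq0$.

\begin{theorem}\label{thm:VI}
Let $\sigma,\sigma',\sigma''$ be Schubert classes whose codimensions add up to $\dim X+rd$. Then
$$\langle\sigma,\sigma',\sigma''\rangle_d=\frac{\kappa}{q_0^{\,d}}\sum_{y\in Z}\frac{\sigma(y)\,\sigma'(y)\,\sigma''(y)}{\Delta(y)},
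\qquad\text{where}\quad\kappa^{-1}=\sum_{y\in Z}\frac{[\mathrm{pt}](y)}{\Delta(y)} .$$
\end{theorem}

\begin{proof}
We begin with the residue argument of Siebert and Tian \cite{ST}. There are two $\C[q]$-linear maps $qH^*(X)\to\C[q]$ that define perfect pairings. One is the coefficient of the point class. The other is the Grothendieck residue of the presentation in Proposition \ref{prop:pres}. They differ by a unit of $qH^*(X)$. This ring is reduced and nonnegatively graded, with degree zero part $\C$, so the unit is a constant. At $v=1$ the residue is $\phi\mapsto\sum_y\phi(y)/J(y)$, where $J$ is the Jacobian determinant of the coefficients of $F$ with respect to $(a,b)$. It remains to show that $J/\Delta$ is constant on $Z$.

Consider the $r+1$ equations in $(b,h)$ given by $O(b)$ and the coefficients of
$$H=h\bar h-(-1)^rT_b(z^2),$$
where $zO(z^2)$ is the odd part of $h$. By \eqref{eq:jac}, their Jacobian determinant at $y$ is $\pm2^r\Delta(y)$.

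Now write $h=1+ca+R$ with $\deg R<\delta$. This change of variables has Jacobian determinant $\pm1$, and $O(b)$ becomes the coefficient of $z$ in $R$. By \eqref{eq:hF}, at a point of $Z$ we have
$$dH=\varepsilon\,c\,dF+\bar h\,dR+h\,d\bar R .$$
Replace $dH$ by its quotient and remainder on division by $c$. Since $h\equiv\bar h\equiv1$ modulo $c$, the remainder is $dR+d\bar R$. The Jacobian matrix becomes block triangular, with determinant $\pm2^{\delta-1}J(y)$. All signs are independent of $y$, so $J/\Delta$ is constant.
\end{proof}

\begin{example}
For the quadric $OG(1,5)$ put $a=z-w$. Then $b=-w^2$, and $Z$ is defined by $w^4=2w$. The formula gives $\Delta=-1/2$ at $w=0$ and $\Delta=3/2$ at the other three points. These are the values of $(4w^3-2)/4$, as expected.
\end{example}

\end{document}
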